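\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[a4paper,total={6in,9.1in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Op}{\mathrm{Op}_h}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\aD}{|\mathcal{D}|}
\newcommand{\pD}{\partial D}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Commutators and plasmon resonances]{A Commutator Proof of Quantum Ergodicity on Leaves and of the Concentration of Plasmon Resonance}
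\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ammari, Chow, Liu and Sunkula described the concentration of surface plasmons in dimension $d\geq3$ through a quantum ergodicity theorem for the Neumann--Poincar\'e operator and a family of operators commuting with it. We give a short proof of this theorem and of its concentration consequences. Quantization, restricted to a joint spectral window, is asymptotically an isometry from $L^2$ into the Hilbert--Schmidt operators, and commutators have zero diagonal in the joint eigenbasis. These two facts replace the wave propagator, Egorov's theorem, the semiclassical functional calculus and the ergodic theorems. They also apply directly to the time average of a symbol, which is in general only measurable.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Physical background and earlier work}

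Let $D\subset\R^d$, $d\geq3$, be a bounded smooth domain with connected exterior. Let the permittivity $\gamma$ equal $\gamma_c$ in $D$ and $\gamma_m>0$ outside. A surface plasmon is a nonzero solution of $\nabla\cdot(\gamma\nabla u)=0$ that decays at infinity. With $\varpi_d$ the area of the unit sphere and $\nu$ the outward normal, the single-layer and Neumann--Poincar\'e (NP) operators are
\[
\mathcal S[\phi](x)=\int_{\pD}\frac{|x-y|^{2-d}}{(2-d)\varpi_d}\,\phi(y)\,d\sigma(y),\qquad
\cK^*[\phi](x)=\int_{\pD}\frac{\la x-y,\nu(x)\ra}{\varpi_d|x-y|^d}\,\phi(y)\,d\sigma(y).
\]
Plasmons are the fields $u=\mathcal S[\phi]$ for which
\[
\cK^*[\phi]=\frac{\gamma_c+\gamma_m}{2(\gamma_c-\gamma_m)}\,\phi .
\]
Locating a plasmon on the interface therefore means locating an NP eigenfunction.

Computations in \cite{BLLW} indicated that these eigenfunctions are large where the curvature is large. Ammari, Chow and Liu \cite{ACL} explained this by means of quantum ergodicity. Ammari, Chow, Liu and Sunkula \cite{ACLS} then treated $k$ commuting operators, one of which is the NP operator. Their main theorem is a variance estimate on the leaves of the joint Hamiltonian flow. From it and a joint Weyl's law they obtain their concentration results. We prove all of these statements, as follows; the numbers on the left are those of the arXiv version.

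\begin{center}\smallskip
\begin{tabular}{lll}
In \cite{ACLS} & Content & Here\\ \hline
Proposition 4.5, Corollary 4.6 & joint Weyl's law & Corollary \ref{cor:weyl}\\
Theorem 4.10 & variance estimate & Theorem \ref{thm:main}\\
Corollary 4.11 & subset of density one & Corollary \ref{cor:density}\\
Theorem 5.1 & mean concentration & Theorem \ref{thm:mean}\\
Theorem 5.2, Corollary 5.3 & individual concentration & Theorem \ref{thm:indiv}, Corollary \ref{cor:erg}
\end{tabular}\smallskip
\end{center}

\noindent A few of the printed statements need a correction or an interpretation. These are recorded in Remarks \ref{rem:window}, \ref{rem:mean} and \ref{rem:indiv}.

\subsection{Discussion of the method}

The proof in \cite{ACLS} follows the scheme of Shnirelman \cite{Sh}, Zelditch \cite{Ze}, Colin de Verdi\`ere \cite{CdV} and Helffer--Martinez--Robert \cite{HMR}; see \cite{No} for a recent account. An observable is averaged along the quantum flow, the result is compared with the classical average by Egorov's theorem, and one concludes by a local Weyl's law and an ergodic theorem. Rivi\`ere's theorem for non-ergodic geodesic flows \cite{Ri} is also proved by time averaging.

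We take no time averages. Let $n=d-1$, let $\Pi_h$ be the projector onto a joint spectral window, and let $\Omega$ be the corresponding region of phase space. Plancherel's theorem and a computation of moments give
\begin{equation}\label{eq:intro}
(2\pi h)^n\|\Op(b)\Pi_h\|_{\HS}^2\longrightarrow\int_\Omega|b|^2
\end{equation}
for every $b$ in a weighted $L^2$ space. Polarizing \eqref{eq:intro} gives Weyl's law. For the variance, note that a Poisson bracket with one of the Hamiltonians is the symbol of a commutator, so it can be subtracted from $b$ at no cost. Sums of such brackets are dense among the functions with zero time average, and \eqref{eq:intro} finishes the proof. The ergodic decomposition is not used until Theorem \ref{thm:indiv}, whose statement involves it.

The ingredients have precedents. Hilbert--Schmidt bounds on the variance are standard on graphs \cite{ALM}, and Anantharaman \cite{An} combined them there with commutators. That is the closest argument known to us. The vanishing diagonal of a commutator is also the usual reason for the invariance of semiclassical measures \cite[Chapter 5]{Zw}. The density of brackets is the first step in Riesz's proof of the mean ergodic theorem \cite{Riesz}, and the use of moments comes from Szeg\H{o}-type theorems \cite{Wi}. What we add is the use of \eqref{eq:intro} for measurable symbols as the single estimate behind all the results above.

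Sections \ref{sec:op} and \ref{sec:sys} fix the setting. Section \ref{sec:qe} proves the main theorem. Section \ref{sec:conc} derives the electrostatic concentration results, and Section \ref{sec:qs} transfers them to low frequencies.

\section{Quantization and the layer potential operators}\label{sec:op}

\subsection{$h$-pseudodifferential operators}

Let $M$ be $T^*(\pD)$ with its zero section removed, and let $dz=dx\,d\xi$ be the Liouville measure. Fix a finite atlas of $\pD$ and subordinate real cutoffs with $\sum_l\vartheta_l^2=1$. For $0<h\leq1$ we use the quantization chosen in \cite{ACLS}:
\begin{equation}\label{eq:op}
\Op(b)u(x)=\sum_l\frac{\vartheta_l(x)}{(2\pi h)^n}\int_{\R^n}e^{\mathrm ix\cdot\xi/h}\,b(x,\xi)\,\widehat{\vartheta_lu}(\xi/h)\,d\xi .
\end{equation}
Each term is computed in its own chart. If $u$ is smooth and $b\la\xi\ra^{-N}\in L^2$ for some $N$, the integrals converge absolutely for almost every $x$. If $b=\varphi(x)$, then $\Op(b)$ is multiplication by $\varphi$. If $b$ is homogeneous of degree zero in $\xi$, then $\Op(b)$ does not depend on $h$.

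Let $\Psi_c$ be the class of semiclassical pseudodifferential operators compactly microlocalized in $M$, with full symbol $b+O(h)$ in $C_c^\infty(M)$. We call $b$ the symbol. A family $L=L_h$ is \emph{admissible with symbol $f$} in either of two cases:
\begin{itemize}
\item $L$ is a semiclassical pseudodifferential operator with full symbol $f+O(h)$ in some class $S^m$;
\item $L=h^mQ$, where $Q$ is a classical operator of order $m$ with principal symbol $f$.
\end{itemize}
Away from the zero section, the second case is an instance of the first. We need the following standard facts \cite[Chapter 14]{Zw}, \cite[Appendix E]{DZ}. If $B\in\Psi_c$ has symbol $b$ and $L$ is admissible with symbol $f$, then
\begin{gather}
B^*B,\ \ LB,\ \ \tfrac{\mathrm i}{h}[L,B]\ \text{ lie in $\Psi_c$, with symbols }\ |b|^2,\ \ fb,\ \ \{f,b\};\label{eq:calc}\\
\|B-\Op(b)\|_{L^2\to L^2}=O(h),\qquad (2\pi h)^n\operatorname{tr}B\to\int_Mb\,dz.\label{eq:trace}
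\end{gather}

\subsection{The symmetrized NP operator}

On $\pD$, the operators $\mathcal S$ and $\cK^*$ are classical of order $-1$. The operator $-2\mathcal S$ is positive and injective, with principal symbol $|\xi|^{-1}$, and $\mathcal S\cK^*=\cK\mathcal S$, where $\cK$ is the $L^2$ adjoint of $\cK^*$. The principal symbol of $\cK^*$ is
\begin{equation}\label{eq:p}
p(x,\xi)=c_0|\xi|^{-3}\sum_{j=1}^n\tilde\kappa_j(x)\,\xi_j^2,\qquad \tilde\kappa_j=\sum_{l\neq j}\kappa_l .
\end{equation}
Here $\kappa_j$ are the principal curvatures, $\xi_j$ are the components of $\xi$ in the principal directions, and $c_0\neq0$ is a constant. For these facts see \cite{KPS,MR} and \cite[Chapters 7 and 12]{Ta}. We keep the standing hypothesis of \cite{ACLS}.

\medskip\noindent\textbf{Assumption (A).} The symbol $p$ has no zero on $M$.\medskip

In \cite{ACLS}, the operator $\aD$ is specified by its principal symbol $|\xi|$. We take $\aD=(-2\mathcal S)^{-1}$, whose real powers are classical operators \cite{Se}. With this choice
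\[
P=\aD^{-1/2}\cK^*\aD^{1/2}
\]
is exactly self-adjoint on $L^2(\pD)$. It is elliptic of order $-1$ with principal symbol $p$. Its normalized eigenfunctions are smooth and have the form
\[
u_i=c_i^{1/2}\aD^{-1/2}\phi^i,\qquad \cK^*\phi^i=\tl^i\phi^i,\qquad c_i=\|\aD^{-1/2}\phi^i\|_{L^2}^{-2}=\|\phi^i\|_{H^{-1/2}}^{-2}.
\]

\begin{Lemma}\label{lem:sob}
If $\Pi$ is the orthogonal projector onto a span of eigenfunctions with $|\tl^i|\geq\tau>0$, then $\|\Pi\|_{L^2\to H^N}\leq C_N\tau^{-N}$ for $N\in\mathbb N$. Moreover, $\|u_i\|_{H^t}\leq C_t|\tl^i|^{-t}$ whenever $t\in\R$ and $\tl^i\neq0$.
\end{Lemma}

\begin{proof}
Write $\Pi=P^N(P^{-N}\Pi)$, where $P^N:L^2\to H^N$ is bounded and $\|P^{-N}\Pi\|\leq\tau^{-N}$. This proves the first claim, and the second for $t=N$. For $t=-N$ use the elliptic estimate $\|u\|_{H^{-N}}\leq C\|P^Nu\|_{L^2}$, valid for $u\perp\ker P$. Interpolation gives the other values of $t$.
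\end{proof}

\section{Commuting Hamiltonians and commuting operators}\label{sec:sys}

\subsection{The classical system}

Set $\rho(r)=1-e^{-r}$ and $f_1=\rho(p^2)$. By Assumption (A), $f_1\asymp\la\xi\ra^{-2}$. Let $f_1,\dots,f_k\in C^\infty(M;\R)$ be Poisson commuting, with differentials independent almost everywhere, and put $F=(f_1,\dots,f_k)$. The Hamiltonian fields $X_j=\{f_j,\cdot\}$ preserve $dz$ and $F$. They are complete, because the level sets of $f_1$ are compact. A function is \emph{invariant} if composition with any time of any of the $k$ flows leaves it unchanged almost everywhere.

Our symbol spaces are
\[
\cL_N=L^2(M,f_1^N\,dz),\qquad \cL=\bigcup_{N\in\mathbb N}\cL_N,
\]
with norms $\|\cdot\|_N$. The space $\cL$ contains every $S^m(T^*(\pD))$. For $a\in\cL_N$, let $\bar a$ be the orthogonal projection of $a$ onto the invariant functions. Since the weight is invariant, on each set $\{f_1>c\}$ this is also the projection in $L^2(dz)$. In particular, $\bar a$ does not depend on $N$. By the mean ergodic theorem it is the time average used in \cite{ACLS}; this identification plays no part in the proofs.

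\begin{Lemma}\label{lem:cob}
Let $X_1,\dots,X_k$ be complete vector fields on a manifold $Y$, preserving a smooth positive measure. Every $\psi\in L^2(Y)$ orthogonal to the invariant functions is an $L^2$ limit of sums $\sum_jX_jb_j$ with $b_j\in C_c^\infty(Y)$.
\end{Lemma}

\begin{proof}
Let $v$ be orthogonal to all such sums. For $b\in C_c^\infty(Y)$, the function $b_t=b\circ e^{tX_j}$ also lies in $C_c^\infty(Y)$, so $\frac d{dt}\la b_t,v\ra=\la X_jb_t,v\ra=0$. Hence $v$ is invariant, and $v\perp\psi$.
\end{proof}

\subsection{The quantum system}

Let $L_{2,h},\dots,L_{k,h}$ be formally self-adjoint and admissible, with symbols $f_2,\dots,f_k$. As in \cite{ACLS}, we assume that the NP eigenfunctions are joint eigenfunctions. That is, $(u_i)$ is an orthonormal basis of $L^2(\pD)$, independent of $h$, with
\[
Pu_i=\tl^iu_i,\qquad L_{j,h}u_i=\lambda_j^i(h)u_i\quad(2\leq j\leq k,\ 0<h\leq1).
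\]
Put $\lambda_1^i(h)=\rho((\tl^i/h)^2)$ and $\lambda^i(h)=(\lambda_1^i(h),\dots,\lambda_k^i(h))$. We also put $L_{1,h}=P/h$, which is admissible with symbol $p$.

A \emph{window} is a Borel set $\cC\subset[c,\infty)\times\R^{k-1}$, for some $c>0$, such that $F^{-1}(\partial\cC)$ is null. Since $F$ is a submersion almost everywhere, every compact convex polytope in $(0,\infty)\times\R^{k-1}$ is a window. Write
\[
\Omega=F^{-1}(\cC),\qquad J(h)=\{i:\lambda^i(h)\in\cC\},
\]
and let $\Pi_h$ be the orthogonal projector onto the span of the $u_i$ with $i\in J(h)$. The set $\Omega$ is bounded. On $J(h)$ we have $|\tl^i|\geq c'h$ with $c'>0$, so $J(h)$ is finite.

\section{Generalized Weyl's law and quantum ergodicity}\label{sec:qe}

\subsection{An asymptotic isometry and Weyl's law}

\begin{Proposition}\label{prop:iso}
For every window and every $b\in\cL_N$,
\begin{align}
(2\pi h)^n\|\Op(b)\Pi_h\|_{\HS}^2&\leq C_N\|b\|_N^2\qquad(0<h\leq1),\label{eq:bound}\\
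(2\pi h)^n\|\Op(b)\Pi_h\|_{\HS}^2&\to\int_\Omega|b|^2\,dz\qquad(h\to0).\label{eq:limit}
\end{align}
\end{Proposition}

\begin{proof}
Factor the $l$th term of $\Op(b)\Pi_h$ as
\[
\big[(\vartheta_l\,b\,\la\xi\ra^{-N})(x,hD)\big]\,\big[\la hD\ra^N\vartheta_l\Pi_h\big].
\]
By Plancherel's theorem, the kernel of the first factor has $L^2$ norm $(2\pi h)^{-n/2}\|\vartheta_lb\la\xi\ra^{-N}\|_{L^2}$. The second factor is bounded uniformly in $h$, by Lemma \ref{lem:sob}. This proves \eqref{eq:bound}.

The square roots of both sides of \eqref{eq:limit} are seminorms bounded by $C\|b\|_N$. We may therefore assume $b\in C_c^\infty(M)$. Put $B=\Op(b)$ and $G=(p,f_2,\dots,f_k)$, and consider the positive measures on $\R^k$
\[
m_h=(2\pi h)^n\sum_i\|Bu_i\|^2\,\delta_{(\tl^i/h,\,\lambda_2^i(h),\dots,\lambda_k^i(h))}.
\]
For every polynomial $q$, \eqref{eq:calc} and \eqref{eq:trace} give
\[
\int q\,dm_h=(2\pi h)^n\operatorname{tr}\big(q(L_{1,h},\dots,L_{k,h})B^*B\big)\to\int_Mq(G)\,|b|^2\,dz .
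\]
So the moments of $m_h$ converge to those of $G_*(|b|^2dz)$. This measure has compact support, hence is determined by its moments, and $m_h$ converges to it weakly. Now push forward by $(t,e)\mapsto(\rho(t^2),e)$. The limit becomes $F_*(|b|^2dz)$, which gives no mass to $\partial\cC$. The masses of $\cC$ therefore converge, and this is \eqref{eq:limit}.
\end{proof}

\begin{Corollary}\label{cor:weyl}
For every window and every $a\in\cL$,
\[
(2\pi h)^n\sum_{i\in J(h)}\la\Op(a)u_i,u_i\ra\to\int_\Omega a\,dz .
\]
In particular, $(2\pi h)^n\#J(h)\to\operatorname{vol}\Omega$.
\end{Corollary}

\begin{proof}
Polarize \eqref{eq:limit} and apply it to the pair $a$, $1$, recalling that $\Op(1)=Id$.
\end{proof}

\subsection{Quantum ergodicity on the leaves}

For $b\in\cL$ define the seminorm $V_h(b)$ by
\[
V_h(b)^2=(2\pi h)^n\sum_{i\in J(h)}|\la\Op(b)u_i,u_i\ra|^2 .
\]
By the Cauchy--Schwarz inequality, $V_h(b)^2\leq(2\pi h)^n\|\Op(b)\Pi_h\|_{\HS}^2$. We can now prove the main theorem.

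\begin{Theorem}\label{thm:main}
For every window, every $b\in\cL$ and all $b_1,\dots,b_k\in C_c^\infty(M)$,
\begin{equation}\label{eq:key}
\limsup_{h\to0}V_h(b)^2\leq\int_\Omega\Big|b-\sum_j\{f_j,b_j\}\Big|^2dz .
\end{equation}
Consequently $V_h(a-\bar a)\to0$ for every $a\in\cL$. If $\operatorname{vol}\Omega>0$, then
\begin{equation}\label{eq:var}
\frac1{\#J(h)}\sum_{i\in J(h)}\big|\la\Op(a)u_i,u_i\ra-\la\Op(\bar a)u_i,u_i\ra\big|^2\to0 .
\end{equation}
\end{Theorem}

\begin{proof}
Put $g=\sum_j\{f_j,b_j\}$. Set $\tilde b_1=2p\rho'(p^2)b_1$, so that $\{f_1,b_1\}=\{p,\tilde b_1\}$, and set $\tilde b_j=b_j$ for $j\geq2$. By \eqref{eq:calc} and \eqref{eq:trace},
\[
\Op(g)=\frac{\mathrm i}h\sum_j[L_{j,h},\Op(\tilde b_j)]+O_{L^2\to L^2}(h).
\]
Each commutator has zero diagonal in the basis $(u_i)$. Since $\#J(h)=O(h^{-n})$, it follows that $V_h(g)=O(h)$. Hence
\[
V_h(b)\leq(2\pi h)^{n/2}\|\Op(b-g)\Pi_h\|_{\HS}+O(h),
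\]
and \eqref{eq:limit} gives \eqref{eq:key}.

For $a\in\cL_N$ and $b=a-\bar a$, the right side of \eqref{eq:key} is at most $C\|b-g\|_N^2$. By Lemma \ref{lem:cob} this can be made arbitrarily small. Finally, \eqref{eq:var} follows from Corollary \ref{cor:weyl}.
\end{proof}

\begin{Remark}\label{rem:window}
Substituting $u_i=c_i^{1/2}\aD^{-1/2}\phi^i$ in \eqref{eq:var} gives \cite[Theorem 4.10]{ACLS}. Two conditions on the polytope are implicit there. The proof divides by $\operatorname{vol}\Omega$, which must be positive. The sums must also be finite, which we ensure by placing $\cC$ in $\{\lambda_1>0\}$, as in \cite[Theorem 5.2]{ACLS}. In this section that placement is used only to get $\|\Pi_h\|_{L^2\to H^N}=O(h^{-N})$ and the boundedness of $\Omega$, so any other confinement with these properties serves as well. The power of $h$ in Weyl's law is $d-1$ for every $k$, rather than the printed $d-k$.
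\end{Remark}

We next select one set of indices that works for all symbols. The usual argument \cite{CdV} needs a small change, because $\Op(\bar a)$ need not be bounded on $L^2$.

\begin{Lemma}\label{lem:select}
Let $\operatorname{vol}\Omega>0$. For countably many $m$, let $E_m$ be a separable Hilbert space and $T_m:E_m\to\cL_{N_m}$ a Hilbert--Schmidt operator, with $V_h(T_ma)\to0$ for all $a\in E_m$. Then there are sets $S(h)\subset J(h)$ with $\#S(h)/\#J(h)\to1$ such that
\[
\max_{i\in S(h)}|\la\Op(T_ma)u_i,u_i\ra|\to0\qquad\text{for all $m$ and all $a\in E_m$}.
\]
\end{Lemma}

\begin{proof}
Let $(a_{ml})_l$ be an orthonormal basis of $E_m$. By \eqref{eq:bound}, we can multiply each $T_m$ by a positive constant so that $\sum_{m,l}\sup_hV_h(T_ma_{ml})^2<\infty$. Put
\[
\eps_i(h)=\sum_{m,l}|\la\Op(T_ma_{ml})u_i,u_i\ra|^2 .
\]
By dominated convergence and Corollary \ref{cor:weyl}, the mean $\eta(h)$ of $\eps_i(h)$ over $J(h)$ tends to zero. The set $S(h)=\{i\in J(h):\eps_i(h)\leq\eta(h)^{1/2}\}$ omits at most a fraction $\eta(h)^{1/2}$ of $J(h)$. Expanding $a$ in the basis gives $|\la\Op(T_ma)u_i,u_i\ra|^2\leq\eps_i(h)\|a\|_{E_m}^2$.
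\end{proof}

\begin{Corollary}\label{cor:density}
If $\operatorname{vol}\Omega>0$, there are sets $S(h)\subset J(h)$ with $\#S(h)/\#J(h)\to1$ such that, for every symbol $a\in\bigcup_mS^m(T^*(\pD))$,
\[
\max_{i\in S(h)}|\la\Op(a-\bar a)u_i,u_i\ra|\to0 .
\]
\end{Corollary}

\begin{proof}
For $m\in\mathbb N$, let $E_m$ be the Hilbert space with squared norm $\sum_l\|\vartheta_l\la\xi\ra^{-m}a\|_{H^{n+1}(\R^{2n})}^2$. Every symbol lies in some $E_m$. Sobolev embedding gives $|a(z)|\leq C\la\xi\ra^m\|a\|_{E_m}$, so an orthonormal basis satisfies $\sum_l|a_{ml}(z)|^2\leq C^2\la\xi\ra^{2m}$. Integrating shows that the inclusion $E_m\to\cL_{m+n}$ is Hilbert--Schmidt. Apply Lemma \ref{lem:select} with $T_ma=a-\bar a$.
\end{proof}

\section{Concentration of plasmon resonances in electrostatics}\label{sec:conc}

\subsection{The leaves and their measures}

Let $\Sigma=\{p^2=1\}$, a compact hypersurface, and let $\pi:\Sigma\to\pD$ be the projection. Write points of $M$ as $t\zeta$, with $\zeta\in\Sigma$ and $t=1/|p|$ acting in the fibre. Then
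\[
dz=t^{n-1}\,dt\,dm(\zeta),
\]
where $m$ is the Liouville measure of $\Sigma$. The flows preserve $dz$ and $t$, hence also $m$.

Put $f'=(f_2,\dots,f_k)$. The \emph{leaves} are the sets $\Sigma_e=\Sigma\cap\{f'=e\}$, with fibres $\Sigma_e(x)$ over $x\in\pD$. As in \cite{ACLS}, we suppose in speaking of their Liouville measures that they are generically nondegenerate: $\partial_\xi f_1,\dots,\partial_\xi f_k$ are independent almost everywhere on $\Sigma$. The coarea formula then defines measures $\sigma_e$ on $\Sigma_e$ and $\sigma_{x,e}$ on $\Sigma_e(x)$ such that
\[
m=\int\sigma_e\,de,\qquad\sigma_e=\int_{\pD}\sigma_{x,e}\,d\sigma(x).
\]
Denote their total masses by $|\Sigma_e|$ and $|\Sigma_e(x)|$, and let $\cF=\{e:0<|\Sigma_e|<\infty\}$. For $k=1$ there is one leaf, and $de$ is a unit point mass.

Let $\mathsf E$ be the orthogonal projection of $L^2(\Sigma,m)$ onto the invariant functions. We use the ergodic decomposition theorem for $\R^k$ actions \cite{Va}, \cite[Chapter 8]{EW}. It gives a measurable map $\zeta\mapsto\mu_\zeta$ from $\Sigma$ to the ergodic probability measures such that $\mathsf E\psi(\zeta)=\mu_\zeta(\psi)$ almost everywhere, for each bounded Borel $\psi$. Here $\mu(\psi)=\int\psi\,d\mu$.

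Each ergodic measure lives on a single leaf. Disintegrating the image of $m$ under $\zeta\mapsto\mu_\zeta$ according to this leaf, we write it as $\int_\cF|\Sigma_e|\,\nu_e\,de$, where $\nu_e$ is a probability measure on the ergodic measures of $\Sigma_e$. Since $\int(\mathsf E\varphi)\psi\,dm=\int(\mathsf E\varphi)(\mathsf E\psi)\,dm$, we obtain
\begin{equation}\label{eq:dec}
\int_\Sigma(\mathsf E\varphi)\,\psi\,dm=\int_\cF|\Sigma_e|\int\mu(\varphi)\,\mu(\psi)\,d\nu_e(\mu)\,de
\end{equation}
for bounded Borel $\varphi$ and $\psi$. Taking $\varphi=1$ and using the uniqueness of disintegration gives
\begin{equation}\label{eq:bary}
\int\mu\,d\nu_e(\mu)=\frac{\sigma_e}{|\Sigma_e|}\qquad\text{for almost every }e\in\cF .
\end{equation}

\subsection{Consequences of Weyl's law and quantum ergodicity}

For $x\in\pD$ and $\delta>0$, let $\chi_{x,\delta}\geq0$ be a smooth function of integral one supported in $B_\delta(x)$. For a window $\cC$ and $\alpha\in\R$, put
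\[
A_h(\varphi)=\sum_{i\in J(h)}c_i\int_{\pD}\varphi\,\big|\aD^\alpha\phi^i\big|^2d\sigma,\qquad
I_\alpha(x)=\int_{\{\xi\,:\,F(x,\xi)\in\cC\}}|\xi|^{1+2\alpha}\,d\xi,
\]
where $d\xi$ is the Euclidean measure on $T_x^*(\pD)$.

\begin{Theorem}\label{thm:mean}
Suppose that $\sup_\cC\lambda_1<1$ or that $d+2\alpha>0$. Then, for every $\varphi\in C^\infty(\pD)$,
\begin{equation}\label{eq:mean}
(2\pi)^nh^{d+2\alpha}A_h(\varphi)\to\int_{\pD}\varphi\,I_\alpha\,d\sigma .
\end{equation}
Let $x,y\in\pD$ be points whose fibres meet $F^{-1}(\partial\cC)$ in null sets, and let $I_\alpha(y)>0$. Then there is $\delta(h)\to0$ such that
\begin{equation}\label{eq:ratio}
\frac{A_h(\chi_{x,\delta(h)})}{A_h(\chi_{y,\delta(h)})}\to\frac{I_\alpha(x)}{I_\alpha(y)} .
\end{equation}
\end{Theorem}

\begin{proof}
We may take $\varphi$ real. Put $\beta=1+2\alpha$ and $Q=\aD^{\beta/2}\varphi\aD^{\beta/2}$. Then $Q$ is symmetric, with principal symbol $\varphi|\xi|^\beta$, and $A_h(\varphi)=\sum_{i\in J(h)}\la Qu_i,u_i\ra$.

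First let $\sup_\cC\lambda_1<1$. Then $|\tl^i|\asymp h$ on $J(h)$, so $\|h^\beta Qu_i\|\leq C$ by Lemma \ref{lem:sob}. Also, $\Omega$ is relatively compact in $M$, so some $\theta\in C_c^\infty(M)$ equals one on $\Omega$. Splitting $u_i=\Op(\theta)u_i+\Op(1-\theta)u_i$ and using \eqref{eq:calc} and \eqref{eq:trace}, we find
\[
h^\beta\la Qu_i,u_i\ra=\la\Op(\theta\varphi|\xi|^\beta)u_i,u_i\ra+O(h)+O\big(\|\Op(1-\theta)u_i\|\big).
\]
By Cauchy--Schwarz and \eqref{eq:limit}, the errors sum to $o(h^{-n})$ over $J(h)$. Corollary \ref{cor:weyl} now gives \eqref{eq:mean}.

If instead $d+2\alpha>0$, apply the first case to $\cC\cap\{\lambda_1<\rho(R^2)\}$. Lemma \ref{lem:sob} gives $|\la Qu_i,u_i\ra|\leq C|\tl^i|^{-\beta}$, and \eqref{eq:bound} with $b=1$ gives $\#\{i:|\tl^i|\geq\tau\}\leq C\tau^{-n}$. Summing dyadically, the omitted indices contribute $O(R^{-d-2\alpha})$ to the left side of \eqref{eq:mean}, uniformly in $h$. The omitted part of the right side has the same bound. Let $R\to\infty$.

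Finally, dominated convergence shows that $I_\alpha$ is continuous at $x$ and at $y$. Choose $h_j\downarrow0$ so that the errors in \eqref{eq:mean} for $\chi_{x,1/j}$ and $\chi_{y,1/j}$ are below $1/j$ whenever $h\leq h_j$. Set $\delta(h)=1/j$ for $h_{j+1}<h\leq h_j$. After normalization, the numerator and denominator in \eqref{eq:ratio} tend to $I_\alpha(x)$ and $I_\alpha(y)$.
\end{proof}

\begin{Remark}\label{rem:mean}
Let $\cC=[r,s]\times\cC'$ with $0<r<s<1$ and $\cC'$ a polytope. Suppose that $f'$ is homogeneous of degree zero, which is the scaling of the leaves used in \cite{ACLS}. At each point $x$ with nondegenerate fibre leaves, the null-set condition of the theorem holds, and polar coordinates give
\[
I_\alpha(x)=c\int_{\cC'}\int_{\Sigma_e(x)}|\xi|^{1+2\alpha}\,d\sigma_{x,e}\,de ,
\]
with $c>0$ independent of $x$. Thus \eqref{eq:ratio} is the formula of \cite[Theorem 5.1]{ACLS}. The Jacobian in $e$ appearing there equals one in our normalization. The outer integral is printed there over $\cF$; it must be over $\cC'$, as in the discussion that follows that theorem. Formula \eqref{eq:ratio} itself needs no scaling assumption.
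\end{Remark}

To describe individual eigenfunctions, we regard functions on $\Sigma$ as symbols homogeneous of degree zero. This embeds $L^2(\Sigma)$ continuously in $\cL_n$. If $f'$ is homogeneous of degree zero, then $\bar\psi=\mathsf E\psi$, and the next lemma is already contained in Theorem \ref{thm:main}. The general case follows by using thin windows.

\begin{Lemma}\label{lem:shell}
If $\psi\in L^2(\Sigma)$ and $\mathsf E\psi=0$, then $V_h(\psi)\to0$ for every window.
\end{Lemma}

\begin{proof}
The numbers $s_i=|\la\Op(\psi)u_i,u_i\ra|^2$ do not depend on $h$. It suffices to show that
\[
U(h)=(2\pi h)^n\sum_{|\tl^i|\geq h}s_i
\]
tends to zero. By \eqref{eq:bound}, $\ell=\limsup_{h\to0}U(h)$ is finite.

Fix $\eta>0$. Apply Lemma \ref{lem:cob} on $\Sigma$ and extend the resulting $b_j$ to elements of $C_c^\infty(M)$. As the $X_j$ are tangent to $\Sigma$, this gives $g=\sum_j\{f_j,b_j\}$ with $\|\psi-g\|_{L^2(\Sigma)}^2<\eta$. By continuity there is $\eps\in(0,1)$ such that $\|\psi-g(t\,\cdot)\|_{L^2(\Sigma)}^2<\eta$ for $(1+\eps)^{-1}\leq t\leq1$. Now \eqref{eq:key}, for the window $\{\rho(1)\leq\lambda_1<\rho((1+\eps)^2)\}$, reads
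\[
\limsup_{h\to0}\big[U(h)-(1+\eps)^{-n}U((1+\eps)h)\big]\leq\int_{1/(1+\eps)}^1\eta\,t^{n-1}dt\leq\eps\eta .
\]
Hence $\ell\leq\eps\eta+\ell/(1+\eps)$, which gives $\ell\leq2\eta$. Since $\eta$ is arbitrary, $\ell=0$.
\end{proof}

\begin{Theorem}\label{thm:indiv}
There are continuous operators $\cK_\mu:C^\infty(\pD)\to\mathcal D'(\pD)$, indexed by the ergodic measures of the leaves and independent of $h$, such that
\begin{equation}\label{eq:id}
\la u,v\ra=\int_\cF\int\la\cK_\mu u,v\ra\,d\nu_e(\mu)\,de\qquad\text{for }u,v\in C^\infty(\pD).
\end{equation}
In particular, the weights $g_i(\mu)=\la\cK_\mu u_i,u_i\ra$ have integral one with respect to $d\nu_e\,de$. For each window with $\operatorname{vol}\Omega>0$, there are sets $S(h)\subset J(h)$ with $\#S(h)/\#J(h)\to1$ such that, for all $\varphi\in C^\infty(\pD)$,
\begin{equation}\label{eq:indiv}
\max_{i\in S(h)}\bigg|\int_{\pD}\varphi\,c_i\big|\aD^{-1/2}\phi^i\big|^2d\sigma-\int_\cF\int(\pi_*\mu)(\varphi)\,g_i(\mu)\,d\nu_e(\mu)\,de\bigg|\to0 .
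\end{equation}
For almost every $e\in\cF$, the probability measures $\pi_*\mu$ satisfy
\begin{equation}\label{eq:proj}
\int\pi_*\mu\,d\nu_e(\mu)=\frac{|\Sigma_e(x)|}{|\Sigma_e|}\,d\sigma(x).
\end{equation}
\end{Theorem}

\begin{proof}
Take $h=1$ in \eqref{eq:op} and pair with $v$. This gives $\la\mathrm{Op}_1(b)u,v\ra=\int_Mb\,w_{u,v}\,dz$, where
\[
w_{u,v}(x,\xi)=(2\pi)^{-n}\sum_l\vartheta_l(x)\,e^{\mathrm ix\cdot\xi}\,\widehat{\vartheta_lu}(\xi)\,\overline{v(x)}\,\frac{d\sigma}{dx}.
\]
Here the bar denotes complex conjugation. The function $w_{u,v}$ is continuous and decays rapidly in $\xi$. So
\[
W_{u,v}(\zeta)=\int_0^\infty w_{u,v}(t\zeta)\,t^{n-1}dt
\]
is continuous on $\Sigma$ and bounded by $C\|u\|_{C^{n+1}}\|v\|_{C^0}$. For $\mu$ ergodic on $\Sigma_e$, define
\[
\la\cK_\mu u,v\ra=|\Sigma_e|\,\mu(W_{u,v}).
\]
The bound on $W_{u,v}$ shows that $\cK_\mu$ is continuous, so it has a Schwartz kernel.

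Regard $\varphi\in C^\infty(\pD)$ as a function on $\Sigma$. Polar coordinates and \eqref{eq:dec} give the exact identity
\begin{equation}\label{eq:exact}
\la\Op(\mathsf E\varphi)u,v\ra=\int_\Sigma(\mathsf E\varphi)\,W_{u,v}\,dm=\int_\cF\int(\pi_*\mu)(\varphi)\,\la\cK_\mu u,v\ra\,d\nu_e(\mu)\,de .
\end{equation}
For $\varphi=1$ this is \eqref{eq:id}. For $u=v=u_i$ it shows that the difference in \eqref{eq:indiv} equals $\la\Op(T\varphi)u_i,u_i\ra$, where $T\varphi=\varphi-\mathsf E\varphi$.

The map $T:L^2(\pD)\to\cL_n$ is bounded, and the inclusion $H^n(\pD)\to L^2(\pD)$ is Hilbert--Schmidt. Lemmas \ref{lem:shell} and \ref{lem:select} therefore give \eqref{eq:indiv}. Applying $\pi_*$ to \eqref{eq:bary} gives \eqref{eq:proj}.
\end{proof}

\begin{Remark}\label{rem:indiv}
In \cite[Theorem 5.2]{ACLS}, the measure $\pi_*\mu$ is written as $\mu(x,e)\,d\sigma(x)$. Such a density need not exist: for a ball and $k=1$, the measure $\pi_*\mu$ is carried by a great circle. When the densities do exist, \eqref{eq:indiv} is the printed statement. In all cases, \eqref{eq:proj} says that the $\nu_e$-average has a density whose values at $x$ and $y$ are in the ratio $|\Sigma_e(x)|/|\Sigma_e(y)|$, which is the last assertion of that theorem.
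\end{Remark}

\begin{Corollary}\label{cor:erg}
Suppose that $\mu_e=\sigma_e/|\Sigma_e|$ is ergodic for almost every $e\in\cF$. Put $\cK_e=\cK_{\mu_e}$ and $g_i(e)=g_i(\mu_e)$. Then $Id=\int_\cF\cK_e\,de$ in the sense of \eqref{eq:id}, $\int_\cF g_i(e)\,de=1$, and
\[
\max_{i\in S(h)}\bigg|\int_{\pD}\varphi(x)\bigg(c_i\big|\aD^{-1/2}\phi^i(x)\big|^2-\int_\cF\frac{|\Sigma_e(x)|}{|\Sigma_e|}\,g_i(e)\,de\bigg)d\sigma(x)\bigg|\to0 .
\]
\end{Corollary}

\begin{proof}
An ergodic measure is an extreme invariant probability measure, so \eqref{eq:bary} forces $\nu_e=\delta_{\mu_e}$. Insert this in Theorem \ref{thm:indiv}.
\end{proof}

\subsection{Concentration at points of high curvature}

Take $\cC=[r,s]\times\R^{k-1}$ with $0<r<s<1$. Then \eqref{eq:ratio} applies at all points, and \eqref{eq:p} gives
\[
I_\alpha(x)=c\int_{\mathbb S^{n-1}}\Big|\sum_j\tilde\kappa_j(x)\,\omega_j^2\Big|^{d+2\alpha}d\omega ,
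\]
with $c>0$ independent of $x$. Under Assumption (A), the $\tilde\kappa_j(x)$ have a common sign. If $d+2\alpha>0$ and $\min_j|\tilde\kappa_j(x)|\geq R\max_j|\tilde\kappa_j(y)|$, the limit in \eqref{eq:ratio} is therefore at least $R^{d+2\alpha}$.

\section{Concentration in the quasi-static regime}\label{sec:qs}

The results of \cite[Section 6]{ACLS} combine the electrostatic theorems with a separate perturbation result from \cite{ACL}. That result supplies resonant densities $\phi^{i,\omega}$ of the Helmholtz problem at small frequency $\omega$, converging to $\phi^i$ in $C^\infty(\pD)$. We do not reprove it, and nothing above depends on it. Once such densities are given, only continuity is needed.

\begin{Corollary}
Suppose that $\phi^{i,\omega}\to\phi^i$ in $C^\infty(\pD)$ as $\omega\to0$, for each $i$ with $\tl^i\neq0$. Then there is $\omega(h)\to0$ such that Theorems \ref{thm:mean} and \ref{thm:indiv} and Corollary \ref{cor:erg} hold with $\phi^{i,\omega}$ in place of $\phi^i$, uniformly for $0<\omega<\omega(h)$. The quantities $c_i$, $g_i$, $J(h)$ and $S(h)$ are unchanged.
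\end{Corollary}

\begin{proof}
Since $J(h)$ is finite, we can choose $\omega(h)\leq h$ so that, for $0<\omega<\omega(h)$ and $t\in\{\alpha,-1/2\}$,
\[
\sum_{i\in J(h)}c_i\,\Big\|\,\big|\aD^t\phi^{i,\omega}\big|^2-\big|\aD^t\phi^i\big|^2\Big\|_{C^0}\leq h\min\{1,h^{-d-2\alpha}\}.
\]
The expressions on the left of \eqref{eq:mean} and \eqref{eq:indiv} then change by $O(h\|\varphi\|_{L^1})$. The functions $\chi_{x,\delta}$ have $L^1$ norm one, so \eqref{eq:ratio} persists as well.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACL} H. Ammari, Y. T. Chow and H. Liu, Quantum ergodicity and localization of plasmon resonances, \emph{J. Funct. Anal.} 285 (2023), 109976; arXiv:2003.03696.

\bibitem{ACLS} H. Ammari, Y. T. Chow, H. Liu and M. Sunkula, Quantum integrable systems and concentration of plasmon resonance, \emph{J. Eur. Math. Soc.} (2025), doi:10.4171/JEMS/1437; arXiv:2109.13008.

\bibitem{An} N. Anantharaman, Quantum ergodicity on regular graphs, \emph{Comm. Math. Phys.} 353 (2017), 633--690.

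\bibitem{ALM} N. Anantharaman and E. Le Masson, Quantum ergodicity on large regular graphs, \emph{Duke Math. J.} 164 (2015), 723--765.

\bibitem{BLLW} E. Bl{\aa}sten, H. Li, H. Liu and Y. Wang, Localization and geometrization in plasmon resonances and geometric structures of Neumann--Poincar\'e eigenfunctions, \emph{ESAIM Math. Model. Numer. Anal.} 54 (2020), 957--976.

\bibitem{CdV} Y. Colin de Verdi\`ere, Ergodicit\'e et fonctions propres du laplacien, \emph{Comm. Math. Phys.} 102 (1985), 497--502.

\bibitem{DZ} S. Dyatlov and M. Zworski, \emph{Mathematical Theory of Scattering Resonances}, Amer. Math. Soc., 2019.

\bibitem{EW} M. Einsiedler and T. Ward, \emph{Ergodic Theory with a View towards Number Theory}, Springer, 2011.

\bibitem{HMR} B. Helffer, A. Martinez and D. Robert, Ergodicit\'e et limite semi-classique, \emph{Comm. Math. Phys.} 109 (1987), 313--326.

\bibitem{KPS} D. Khavinson, M. Putinar and H. S. Shapiro, Poincar\'e's variational problem in potential theory, \emph{Arch. Ration. Mech. Anal.} 185 (2007), 143--184.

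\bibitem{MR} Y. Miyanishi and G. Rozenblum, Eigenvalues of the Neumann--Poincar\'e operator in dimension 3: Weyl's law and geometry, \emph{St. Petersburg Math. J.} 31 (2020), 371--386.

\bibitem{No} S. Nonnenmacher, Quantum ergodicity and semiclassical measures: mathematical results, arXiv:2606.12098.

\bibitem{Riesz} F. Riesz, Some mean ergodic theorems, \emph{J. London Math. Soc.} 13 (1938), 274--278.

\bibitem{Ri} G. Rivi\`ere, Remarks on quantum ergodicity, \emph{J. Mod. Dyn.} 7 (2013), 119--133.

\bibitem{Se} R. T. Seeley, Complex powers of an elliptic operator, \emph{Proc. Sympos. Pure Math.} 10 (1967), 288--307.

\bibitem{Sh} A. I. Shnirelman, Ergodic properties of eigenfunctions, \emph{Uspekhi Mat. Nauk} 29 (1974), no. 6, 181--182.

\bibitem{Ta} M. E. Taylor, \emph{Partial Differential Equations II}, 2nd ed., Springer, 2011.

\bibitem{Va} V. S. Varadarajan, Groups of automorphisms of Borel spaces, \emph{Trans. Amer. Math. Soc.} 109 (1963), 191--220.

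\bibitem{Wi} H. Widom, Eigenvalue distribution theorems for certain homogeneous spaces, \emph{J. Funct. Anal.} 32 (1979), 139--147.

\bibitem{Ze} S. Zelditch, Uniform distribution of eigenfunctions on compact hyperbolic surfaces, \emph{Duke Math. J.} 55 (1987), 919--941.

\bibitem{Zw} M. Zworski, \emph{Semiclassical Analysis}, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
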